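\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}

\title[Wrapped Floer cohomology in a product]{Wrapped Floer cohomology in a product and a confinement estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gao's theorem that split and admissible Floer data on a product of Liouville manifolds define the same wrapped Floer cohomology, for product as well as conical Lagrangian submanifolds. The comparison map is a composition of continuation maps, each inverted by running its homotopy backwards. One a priori estimate shows that all the complexes, maps and homotopies involved are defined.
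\end{abstract}

\maketitle

\section{Introduction}

Wrapped Floer cohomology \cite{AS} provides the morphism spaces in the Fukaya category of a Liouville manifold, and Lagrangian correspondences are a natural source of functors between these categories. A correspondence is a Lagrangian submanifold of a product, so their study requires wrapped Floer theory on $M\times N$. There the Floer data can be chosen in two ways. Quilts and the K\"unneth formula call for a split Hamiltonian $H_{M,N}=H_M+H_N$ and a product almost complex structure $J_{M,N}=J_M\times J_N$. The general definition calls for admissible data $(K,J)$, adapted to a cylindrical end of the product. The main theorem of Gao \cite[Theorem 1.1]{Gao1} says that both choices work and give the same answer. The purpose of this paper is to prove it by a direct argument.

\subsection{The two models of Floer theory in a product}
The terms in the statement are recalled in section \ref{sec:geometry}.

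\begin{theorem}\label{thm:main}
Let each of $\cL_0,\cL_1\subset M\times N$ be either a conical Lagrangian submanifold or a product of conical Lagrangian submanifolds. Let $H_{M,N}$ be any split Hamiltonian and $K$ any admissible Hamiltonian. For a generic product structure $J_{M,N}$ and a generic admissible structure $J$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The complexes $CW^*(\cL_0,\cL_1;H_{M,N},J_{M,N})$ and $CW^*(\cL_0,\cL_1;K,J)$ are well-defined, and up to homotopy equivalence they do not depend on the choices.
\item There is a cochain homotopy equivalence
\[
R\colon CW^*(\cL_0,\cL_1;H_{M,N},J_{M,N})\to CW^*(\cL_0,\cL_1;K,J).
\]
\item If $K\ge H_{M,N}+1$, then $R$ respects the action filtration, and such a $K$ exists for every $H_{M,N}$. For any other $K$, it respects the filtration up to an affine change of the action parameter.
\end{enumerate}
\end{theorem}

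When both Lagrangians are products, the split complex is the tensor product of the complexes of the factors, and (ii) is the K\"unneth formula. We do not discuss multiplicative structures.

As in \cite{Gao1}, Floer complexes are formed only for generic data. We use genericity in two ways. One is transversality, for which the convention is given in section \ref{sec:definition}. The other is a growth condition on the almost complex structure (Definition \ref{def:moderate}). It holds on a residual set in both classes, and for every product of structures that are Liouville invariant at infinity. Apart from Remark \ref{rem:classical}, we claim no compactness for an individual structure that violates it. Such a structure is treated like a non-regular one: it is approximated by generic ones, and by (i) the choice of approximation does not matter.

\subsection{Method and earlier work}
The proof in \cite{Gao1}, extended to $A_\infty$-categories in \cite{Gao2}, follows Oancea's proof of the K\"unneth formula for symplectic homology \cite{Oancea}. For each action window it reshapes the Hamiltonian in three stages, estimates the action of every type of chord so created, and finally takes a homotopy direct limit. Ganatra \cite{Ganatra} uses split data for product Lagrangians and the diagonal. Groman \cite{Groman} obtains Oancea's theorem by interleaving sequences of linear Hamiltonians, within a general theory for geometrically bounded manifolds. Ganatra, Pardon and Shende \cite{GPS} deform product Lagrangians to conical ones and compare cofinal wrappings.

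We keep the Lagrangians fixed and use the straight line from $H_{M,N}$ to $K$. There are no action windows, no lists of chords and no limits. The whole difficulty is then to keep Floer strips in a compact set, which an energy bound alone does not do. The maximum principle does not apply to split data with conical boundary conditions, or to admissible data with product boundary conditions. Nor is there a uniform monotonicity constant, since the Liouville flow can bring sheets of a conical Lagrangian arbitrarily close together in the product metric.

Our observation is that these two failures are of different sizes. What remains of the maximum principle shows that the energy above radius $a$ decays faster than any power of $a$. The monotonicity constant degenerates only like a fixed power of $a$. So no strip can go far.

The individual tools are known. The Sobolev bound in section \ref{sec:first} is modelled on Abbondandolo and Schwarz \cite{AbS}. Bounding a non-monotone homotopy by the action itself is a device used by Cieliebak and Frauenfelder \cite{CF}. Section \ref{sec:second} is the integrated maximum principle of Abouzaid and Seidel \cite[Lemma 7.2]{AS} with error terms, and section \ref{sec:third} is a version of Gromov's monotonicity argument \cite{Sikorav}. Imposing conditions only on a sequence of shells, and changing $J$ on alternate shells, are ideas of Groman \cite{Groman}. The only Floer theory we take as known is stated as (F1) and (F2) in section \ref{sec:definition}, together with the standard tools recalled in the appendix.

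\section{Geometry of the product and its Floer data}\label{sec:geometry}

The letter $C$ denotes positive constants that may change from line to line.

\subsection{The product manifold}
Let $M,N$ be the completions of Liouville domains $M_0,N_0$, with radial coordinates $r_M,r_N$. On $W=M\times N$ put $\lambda=\lambda_M+\lambda_N$ and $\omega=d\lambda$. Define $Z$ by $i_Z\omega=\lambda$ and let $\phi^\tau$ be its flow. As in \cite{Oancea,Gao1}, fix $\alpha,\beta>1$ and a closed hypersurface $\Sigma$ transverse to $Z$ that consists of three pieces:
\[
\{r_M=\alpha\}\times N_0,\qquad M_0\times\{r_N=\beta\},\qquad\text{a subset of }\{1\le r_M\le\alpha,\ 1\le r_N\le\beta\}.
\]
It defines a cylindrical end $\Sigma\times[1,\infty)$. We extend its radial coordinate $r$ to a positive smooth function on $W$. Extend $r_M,r_N$ to smooth functions $\rho_M,\rho_N\ge1$ on $M,N$, changing them only on compact sets, and put $\rho=\rho_M+\rho_N$. Then $\rho/C\le r\le C\rho$.

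All almost complex structures are $\omega$-compatible, and $|v|_J^2=\omega(v,Jv)$. A structure on a cylindrical end is \emph{of contact type} if $\lambda\circ J=dr$. In that case $|\lambda|_J^2=|dr|_J^2=r$.

Fix a product $J_*$ of structures that are of contact type and Liouville invariant on the ends of $M$ and $N$. Lengths and norms without a subscript refer to its metric. For any $J$ let $|J|$ be the least number, at each point, with $|J|^{-1}|v|^2\le|v|_J^2\le|J|\,|v|^2$ for all $v$. The metric of each factor is homogeneous of degree one on its end. Therefore
\begin{equation}\label{eq:reference}
|\lambda|^2+|d\rho|^2+|dr|^2\le C\rho,\qquad \phi^\tau\text{ is }e^{C|\tau|}\text{-Lipschitz}.
\end{equation}
For the bound on $dr$, note that $r$ equals $r_M/\alpha$ or $r_N/\beta$ over the first two pieces of $\Sigma$, while over the third $|dr|^2/r$ is constant along the flow.

\subsection{Lagrangian submanifolds}
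A properly embedded exact Lagrangian submanifold is \emph{conical} if its intersection with the cylindrical end is the cone over a closed, possibly empty, Legendrian. A Lagrangian in $W$ is \emph{admissible} if it is conical or is a product of conical Lagrangians. In either case the restriction of $\lambda$ has a bounded primitive. We fix an admissible pair $\cL_0,\cL_1$ with bounded primitives $f_0,f_1$. For a $\mathbb Z$-graded theory over $\mathbb Z$ we also fix gradings and spin structures; they play no role in the estimates.

The next lemma is the only place in the confinement estimate where the two kinds of Lagrangians are distinguished.

\begin{lemma}\label{lem:iso}
Let $\cL$ be admissible. There are an integer $m\geq1$ and a function $F$ on $W$ with $|F|+|dF|\le C$, such that $\theta=\lambda-dF$ restricts to zero on $\cL$ outside a compact set and has the following property. Let $\gamma$ be a path that is closed or has both ends on $\cL$. If it starts at a point $x$ with $\rho(x)$ large and has length $\ell\le\rho(x)^{-m}$, then
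\[
\Big|\int_\gamma\theta\Big|\le\rho(x)^m\ell^2 .
\]
\end{lemma}
\begin{proof}
Suppose a one-form restricts to zero on a properly embedded submanifold near a compact set $Q$. Then its integral is at most $C\ell^2$ in absolute value over any sufficiently short path that starts in $Q$ and is closed or has its ends on the submanifold. To see this, work in one of finitely many charts in which the submanifold is linear, close the path by a segment, and apply Stokes' theorem to the cone over the resulting loop.

If $\cL$ is conical, take $F=0$, $Q=\{r=2\}$ and $e^\tau=r(x)/2$. By \eqref{eq:reference} the path $\phi^{-\tau}\gamma$ has length at most $e^{C\tau}\ell$, which is small if $m$ is large. It starts in $Q$, and it is closed or has its ends on $\cL$. Since $\int_\gamma\lambda=e^\tau\int_{\phi^{-\tau}\gamma}\lambda$, the claim follows.

If $\cL=L\times L'$, extend the primitive of $L$ to a function $F_M$ on $M$ that is Liouville invariant at infinity. Do the same for $L'$, and take $F=F_M+F_N$. On $M$ the bound $C\ell^2$ for $\lambda_M-dF_M$ holds for all short paths, wherever they start. Indeed, far out such a path is closed or has its ends on one component of the end of $L$, so $dF_M$ contributes nothing. Flowing back to a fixed level then divides $\int\lambda_M$ and $\ell^2$ by the same factor. Now add the bounds for the two factors.
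\end{proof}

\subsection{Hamiltonians and almost complex structures}
A Hamiltonian on a Liouville manifold is \emph{admissible} if on the end it depends only on the radial coordinate $r$, and it equals $cr^2+c'$ with $c>0$ outside a compact set. (The definition in \cite{Gao1} is normalized by $c=1$, $c'=0$, but the Hamiltonians constructed in the proof there have other constants, so we allow all of them.) A family $J=(J_t)_{t\in[0,1]}$ is \emph{admissible} if it is of contact type outside a compact set. A \emph{split} Hamiltonian is a sum, and a \emph{product} structure is a product, of admissible ones on $M$ and $N$.

\begin{definition}\label{def:moderate}
A family $J$ on $W$ is moderate if
\[
\liminf_{a\to\infty}\ a^{-1/2}\max\{|J_t(x)|:\ t\in[0,1],\ \rho(x)\le a\}<\infty .
\]
\end{definition}

\begin{lemma}\label{lem:generic}
Moderate structures are residual, for the $C^\infty_{loc}$-topology, among admissible structures and among product structures. Here the compact sets outside which the contact type condition is imposed are held fixed.
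\end{lemma}
\begin{proof}
Each class contains a structure with $|J|$ bounded. For products take $J_*$. For the admissible class, define $X_r$ by $\omega(\cdot,X_r)=dr$. On the end, the vectors $Z/\sqrt r$ and $X_r/\sqrt r$ have symplectic product $1$, and bounded length by \eqref{eq:reference}. Let $J$ send the first to the second, and on their symplectic complement $\xi$ let it be the structure obtained from the reference metric by polar decomposition. This $J$ is of contact type. In a unitary frame for $J_*$ it is a continuous function of a pair of vectors ranging over a compact set, so it is bounded.

The condition that $|J|<\sqrt a$ on $\{\rho\le a\}$ for some $a>j$ is open. It is dense, because the compatible structures on a contact plane form a contractible space, so that any $J$ (or each of its factors) can be changed to the bounded model arbitrarily far out. Now intersect over $j\in\mathbb N$.
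\end{proof}

\subsection{Controlled data}
A \emph{Floer datum} is a pair $(H,J)=(H_t,J_t)_{t\in[0,1]}$ on $W$. We set $\omega(\cdot,X_H)=dH$. The following class contains both models and is flexible enough to connect them.

\begin{definition}\label{def:controlled}
A family of Floer data is controlled if there are a constant $C_0$, a function $\psi\in\{\rho,r\}$ and a sequence $a_j\to\infty$ such that all its members satisfy:
\begin{enumerate}[label=(C\arabic*)]
\item $|H|+|\partial_tH|\le C_0\rho^2$, and both $H$ and $dH(Z)-H$ are at least $\rho^2/C_0-C_0$;
\item $|\lambda|_J^2\le C_0\rho$ and $|dH|_J^2\le C_0\rho^3$;
\item on each shell $\{a\le\psi\le3a\}$ with $a=a_j$,
\[
|J|\le C_0\sqrt a\qquad\text{and}\qquad|\lambda\circ J-d\psi|_J^2\le C_0\sqrt a .
\]
\end{enumerate}
For a controlled path $(H^\sigma,J^\sigma)_{\sigma\in[0,1]}$ we also require $|\partial_\sigma H^\sigma|\le C_0\rho^2$.
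\end{definition}

After enlarging $C_0$, these conditions persist under perturbations that are small in the Whitney (strong) $C^1$-topology. From now on, \emph{small} always means small in that sense.

\begin{lemma}\label{lem:examples}
If $J_{M,N}$ and $J$ are moderate, the split datum $(H_{M,N},J_{M,N})$ and the admissible datum $(K,J)$ are controlled. So is the path $\big((1-\sigma)H_{M,N}+\sigma K,\,J_*\big)$.
\end{lemma}
\begin{proof}
Conditions (C1) and (C2) follow from $dr(Z)=r$ and $|\lambda|_J^2=|dr|_J^2=r$, applied on $W$ for the admissible datum and on each factor for the split one. For $(K,J_*)$ use \eqref{eq:reference} instead, and note that the conditions are convex in $H$. The first half of (C3) is moderation. For the second half, take $\psi=r$ in the admissible case, so that $\lambda\circ J-d\psi$ vanishes far out. For a product structure take $\psi=\rho$. Then $\lambda\circ J-d\psi$ is a sum of pullbacks of compactly supported forms on $M$ and $N$, so its $J$-norm is bounded.
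\end{proof}

\begin{lemma}\label{lem:zigzag}
If $(H,J^0)$ and $(H,J^1)$ are each controlled, they are joined by two consecutive controlled paths along which $H$ is constant.
\end{lemma}
\begin{proof}
Write $J^1=J^0T$. The endomorphism $T$ is symplectic, and positive self-adjoint for the metric of $J^0$. The compatible structures $J^\sigma=J^0T^\sigma$ satisfy
\[
|v|^2_{J^\sigma}\le(1-\sigma)|v|^2_{J^0}+\sigma|v|^2_{J^1},
\]
by convexity of the exponential function. Since $|\lambda|_J=|Z|_J$ and $|dH|_J=|X_H|_J$, condition (C2) holds for $J^\sigma$, even when $\sigma$ is a function on $W$.

Pass to subsequences so that the shells of $J^0$ are disjoint from those of $J^1$. Choose a smooth $\chi\colon W\to[0,1]$ equal to $0$ on the former and to $1$ on the latter. The path $J^{\sigma\chi}$ is constant on the shells of $J^0$, and the path $J^{\chi+\sigma(1-\chi)}$ is constant on the shells of $J^1$. So each satisfies (C3).
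\end{proof}

\section{Wrapped Floer cohomology}

\subsection{Floer's equation}
The action of a path $x$ from $\cL_0$ to $\cL_1$ is
\[
\cA_H(x)=-\int x^*\lambda+\int_0^1H_t(x(t))\,dt+f_1(x(1))-f_0(x(0)).
\]
A \emph{continuation datum} is a controlled family $(H_s,J_s)_{s\in\R}$, locally constant for large $|s|$, such that
\begin{equation}\label{eq:kappa}
|\partial_sH|\le\kappa(s)\rho^2,\qquad 0\le\kappa\le C_0,\qquad\int_\R\kappa\le C_0
\end{equation}
for some continuous function $\kappa$. Constant families are allowed. A \emph{strip} is a smooth map $u\colon S=\R\times[0,1]\to W$ with
\[
u_s+J(u_t-X_H)=0,\qquad u(s,0)\in\cL_0,\qquad u(s,1)\in\cL_1,
\]
such that $u(s,\cdot)\to x_\pm$ in $C^1$ and $u_s(s,\cdot)\to0$ uniformly as $s\to\pm\infty$. The chord $x_+$ is its input and $x_-$ is its output. Put $e(s)=\int_0^1|u_s|_J^2\,dt$ and $E(u)=\int e$. Differentiating the action gives
\begin{equation}\label{eq:action}
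\frac{d}{ds}\cA_{H_s}(u(s,\cdot))=-e(s)+\int_0^1(\partial_sH)(u)\,dt .
\end{equation}

Here is the estimate on which everything rests. It needs no monotonicity and no non-degeneracy. Its proof is given in section \ref{sec:estimate}.

\begin{proposition}\label{prop:confine}
Fix $C_0$, $\psi$ and $(a_j)$. The strips of all continuation data with these constants, whose inputs have action at least a given number, have uniformly bounded energy and lie in one compact subset of $W$. Moreover $\cA(x_-)\ge C\cA(x_+)-C'$ for all strips, with $C>0$ and $C'$ depending only on $C_0$ and the primitives.
\end{proposition}

\subsection{Definition of the complex}\label{sec:definition}
A Floer datum is \emph{regular} if its chords are non-degenerate and its strips are cut out transversely. We use the following standard facts about exact Lagrangian Floer theory \cite{Floer,FHS}, \cite[Sections 8--12]{Seidel}.

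\begin{enumerate}[label=(F\arabic*)]
\item Every Floer datum has arbitrarily small regular perturbations. The same holds for continuation data with regular ends, and for homotopies between them. In these cases one perturbs only over the bounded $s$-intervals on which the data are allowed to vary.
\item For regular data, a sequence of strips with bounded energy and with images in one compact set has a subsequence converging to a broken strip. Under these bounds zero-dimensional moduli spaces are finite, and one-dimensional ones are compactified by once-broken strips, with coherent orientations.
\end{enumerate}

For a regular datum, $CW^*(H,J)=CW^*(\cL_0,\cL_1;H,J)$ is freely generated by the chords, and its differential counts rigid strips modulo translation. It is filtered by the spans of the chords of action at least a given number.

If a datum is not regular, its complex means, as usual, that of a small regular perturbation. Regular data are never perturbed. Some such convention is implicit in the statement of the theorem. For instance, if $\cL_0=\cL_1=L\times L'$ and $\partial L'$ has a long Reeb chord, then the chords of an admissible $K$ come in families parametrized by $L\cap M_0$. Also, regularity among product structures in general requires perturbing the Hamiltonian \cite{WW}. Under the standing assumption of \cite{Gao1} that $K$ is non-degenerate, $K$ need not be perturbed and $J$ can be kept admissible; see Appendix \ref{app}.

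\begin{lemma}\label{lem:continuation}
For a regular controlled datum, $CW^*(H,J)$ is a filtered cochain complex. A controlled path with regular endpoints induces a homotopy equivalence $CW^*(H^0,J^0)\to CW^*(H^1,J^1)$. Given $\epsilon>0$, it can be arranged that every strip counted by this map satisfies
\begin{equation}\label{eq:gain}
\cA(x_-)\ge\cA(x_+)+\int_0^1\inf\partial_\sigma H^\sigma\,d\sigma-\epsilon .
\end{equation}
\end{lemma}
\begin{proof}
By Proposition \ref{prop:confine}, the strips with a fixed input have bounded energy and lie in a compact set, which contains only finitely many chords. By (F2) the differential is a finite sum and squares to zero. It is filtered by \eqref{eq:action}.

Given the path, choose $\sigma(s)$ decreasing from $1$ to $0$ over a bounded interval. A small perturbation of $(H^{\sigma(s)},J^{\sigma(s)})$ is a regular continuation datum. By the same reasoning it defines a cochain map, and \eqref{eq:action} gives \eqref{eq:gain}. The reversed path defines a map in the other direction.

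The composite is compared with the identity in the usual way. Glue the two data, so that $\sigma(s)$ rises from $0$ to $1$, stays there for a long time and returns to $0$. Shorten the plateau, and then scale $\sigma$ down to zero. Throughout, $|\sigma'|$ is bounded, $\int|\sigma'|\le2$, and the data vary over at most two intervals of bounded length. So \eqref{eq:kappa} and Definition \ref{def:controlled} hold with uniform constants, also after perturbation. Proposition \ref{prop:confine} and (F2) therefore apply to the parametrized moduli spaces, which give a homotopy from the composite to the identity. The other composite is symmetric.
\end{proof}

\subsection{Invariance in the product}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:generic} we may take $J_{M,N}$ and $J$ moderate. Lemmas \ref{lem:examples} and \ref{lem:continuation} show that both complexes are defined. Two small perturbations of one datum are joined by a controlled path, so the choice of perturbation does not matter. Now consider
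\[
(H_{M,N},J_{M,N})\ \rightsquigarrow\ (H_{M,N},J_*)\ \rightsquigarrow\ (K,J_*)\ \rightsquigarrow\ (K,J).
\]
The middle arrow is the path of Lemma \ref{lem:examples}. Each outer arrow is a pair of paths from Lemma \ref{lem:zigzag}. Perturb those endpoints of the five paths that are not regular, adjusting the paths slightly. Let $R$ be the composite of the five continuation maps. It is a homotopy equivalence by Lemma \ref{lem:continuation}, which proves (ii). Since any split choice is thus equivalent to any admissible one, the rest of (i) follows.

Suppose $K\ge H_{M,N}+1$. By \eqref{eq:gain}, the middle map raises the action by at least $1-\epsilon$ and each of the other four lowers it by at most $\epsilon$, where $\epsilon$ is small with the perturbations. Hence $R$ is filtered. Since $\rho\le Cr$, a large multiple of any positive admissible Hamiltonian is such a $K$. For arbitrary $K$, apply the last assertion of Proposition \ref{prop:confine} five times.
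\end{proof}

\begin{remark}\label{rem:classical}
If both Lagrangians are conical, the classical maximum principle \cite[Lemma 7.2]{AS} applies to $K$ and any homotopy of admissible structures. It identifies the filtered complex of any regular admissible $J$ with that of a moderate one, up to homotopy, so moderation of $J$ can be dropped. When both Lagrangians are products, the same holds for $J_{M,N}$, factor by factor.
\end{remark}

\section{From action bounds to confinement}\label{sec:estimate}

\subsection{Outline of the argument}
We prove Proposition \ref{prop:confine}. The first step bounds the energy and the integrals of all powers of $\rho$ over the far part of a strip. We then study one decreasing function $A(y)$, a weighted area of the part of the strip above level $y$, on a single shell $a\le y\le3a$. The second step shows that $A(2a)$ is smaller than any power of $a^{-1}$. The third shows that if $A(3a)>0$, then $A(2a)$ is larger than a fixed power of $a^{-1}$.

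We write $\rho$ also for $\rho\circ u$. Constants may depend on $C_0$, on the fixed geometry and on the lower bound for the input action. They never depend on the strip, on the datum or on the shell.

\subsection{The first step}\label{sec:first}
\begin{lemma}\label{lem:moments}
We have $E(u)\le C$ and $\cA(x_-)\ge C\cA(x_+)-C'$. There is a constant $\rho_0$ such that $\{\rho\ge\rho_0\}\subset S$ is compact and
\begin{equation}\label{eq:moments}
\int_{\{\rho\ge\rho_0\}}\rho^p\,ds\,dt\le C_p\qquad\text{for every }p\ge1 .
\end{equation}
\end{lemma}
\begin{proof}
Since $u_t=X_H+Ju_s$ and $\lambda(X_H)=dH(Z)$,
\[
-\cA_{H_s}(u(s,\cdot))=\int_0^1\big(dH(Z)-H+\lambda(Ju_s)\big)\,dt+f_0(u(s,0))-f_1(u(s,1)).
\]
Let $\delta=1/(4C_0^2)$. By (C2) and Young's inequality,
\[
|\lambda(Ju_s)|\le\delta|u_s|_J^2+\rho^2/(2C_0)+C.
\]
Hence by (C1) there is a constant $b$, depending only on $C_0$ and the primitives, such that $B(s)=b-\cA_{H_s}(u(s,\cdot))$ satisfies
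\begin{equation}\label{eq:slice}
\int_0^1\rho^2\,dt\le2C_0\big(B(s)+\delta e(s)\big).
\end{equation}
In particular $B(\pm\infty)>0$. Combining \eqref{eq:kappa}, \eqref{eq:action} and \eqref{eq:slice} gives $B'\ge e/2-2C_0\kappa B$. Put $G(s)=\exp(2C_0\int_{-\infty}^s\kappa)$, so that $1\le G\le\exp(2C_0^2)$. Then $(GB)'\ge e/2$, and therefore
\[
0<B(s)\le G(+\infty)B(+\infty),\qquad E(u)\le2G(+\infty)B(+\infty).
\]
This proves the first sentence of the lemma.

Next let $v=(H+C_0+1)^{1/4}$, evaluated along $u$. It is at least $1$ and is comparable to $\sqrt\rho$. Because $dH(X_H)=0$, we have $dH(u_t)=dH(Ju_s)$. So (C1), (C2) and \eqref{eq:kappa} give
\begin{equation}\label{eq:gradv}
|\nabla v|\le C(|u_s|_J+v).
\end{equation}
By \eqref{eq:slice}, $\int_0^1v^2\,dt\le\int_0^1v^4\,dt\le C(1+e(s))$. On a slice with $e(s)\le1$, this and \eqref{eq:gradv} bound $v$ in $W^{1,2}([0,1])$, so $v<v_0$ there for a constant $v_0$. This applies to all large $|s|$. On the other slices $\int_0^1v^2\,dt\le Ce(s)$. Consequently
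\[
\int_{\{v>v_0\}}v^2\le CE(u)\le C .
\]
By \eqref{eq:gradv}, the function $\max(v-v_0,0)$ is then bounded in $W^{1,2}(S)$, and hence in $L^p(S)$ for every $p\in[2,\infty)$. Choose $\rho_0$ so that $v\ge2v_0$ wherever $\rho\ge\rho_0$.
\end{proof}

\subsection{The second step}\label{sec:second}
Let $F_i$ and $\theta_i$ be given by Lemma \ref{lem:iso} for $\cL_i$, with a common $m$. Take $a=a_j$ so large that on $\{\psi\ge a\}$ we have $\rho\ge\rho_0$ and the conclusions of that lemma apply. For $y\in[a,3a]$ define
\begin{gather*}
w=\psi\circ u,\qquad D_y=\{w\ge y\},\qquad\Gamma_y=\{w=y\},\\
\mu=|u_s|_J^2+\rho^4,\qquad A(y)=\int_{D_y}\mu\,ds\,dt .
\end{gather*}
By Lemma \ref{lem:moments}, $D_y$ is compact and $A(y)\le C$. By Sard's theorem almost every $y$ is a regular value of both $w$ and $w|_{\partial S}$. For such $y$, the coarea formula gives
\begin{equation}\label{eq:coarea}
-A'(y)=\int_{\Gamma_y}\frac{\mu}{|\nabla w|}.
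\end{equation}
Since $A$ is non-increasing, the upper bounds on $A'$ found below for these $y$ may be integrated.

The one-form
\[
\Theta=u^*\lambda-d\big((1-t)F_0(u)+tF_1(u)\big)
\]
is a primitive of $u^*\omega$, and it restricts to zero on $D_y\cap\partial S$. By Floer's equation and (C2),
\[
\omega(u_s,u_t)=|u_s|_J^2+dH(u_s)\ge\tfrac12|u_s|_J^2-C\rho^3 .
\]
Orient $\Gamma_y$ as part of $\partial D_y$. Stokes' theorem now gives
\begin{equation}\label{eq:stokes}
A(y)\le2\int_{\Gamma_y}\Theta+C\int_{D_y}\rho^4 .
\end{equation}

\begin{lemma}\label{lem:decay}
For every $p$ we have $A(2a)\le C_pa^{-p}$.
\end{lemma}
\begin{proof}
Write $\eta=\lambda\circ J-d\psi$. On the shell $\rho$ is comparable to $a$, and (C2) and (C3) give
\begin{equation}\label{eq:pointwise}
|d\psi|_J\le C\sqrt a,\qquad|du|_J\le C\sqrt\mu,\qquad|du|\le Ca^{1/4}\sqrt\mu .
\end{equation}
Floer's equation yields
\[
\lambda(u_t)=w_s+\eta(u_s)+\lambda(X_H),\qquad\lambda(u_s)=-w_t-\eta(Ju_s)+d\psi(X_H).
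\]
Here $|\eta|_J\le Ca^{1/4}$ and $|\lambda(X_H)|+|d\psi(X_H)|\le C\rho^2\le C\sqrt\mu$. As $F_i$ and $dF_i$ are bounded, it follows that
\[
\big|\Theta-(w_s\,dt-w_t\,ds)\big|\le Ca^{1/4}\sqrt\mu .
\]
On $\Gamma_y$ the form $w_s\,dt-w_t\,ds$ is the outward normal derivative $-|\nabla w|$ times arc length. Using $z-|\nabla w|\le z^2/|\nabla w|$ and \eqref{eq:coarea}, we get
\[
\int_{\Gamma_y}\Theta\le\int_{\Gamma_y}\big(Ca^{1/4}\sqrt\mu-|\nabla w|\big)\le-C\sqrt a\,A'(y).
\]
So \eqref{eq:stokes} becomes $A-\varepsilon\le-C\sqrt a\,A'$, where $\varepsilon=C\int_{D_a}\rho^4$. Integration over $[a,2a]$ gives
\[
A(2a)\le\varepsilon+A(a)\exp(-\sqrt a/C).
\]
Finally $\varepsilon\le C_pa^{-p}$ by \eqref{eq:moments}, because $\rho\ge a/C$ on $D_a$.
\end{proof}

\subsection{The third step}\label{sec:third}
Put $n=m+1$.

\begin{lemma}\label{lem:lower}
If $a$ is large and $A(3a)>0$, then $A(2a)\ge a^{-3n}/C$.
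\end{lemma}
\begin{proof}
Let $\ell=\ell(y)$ be the Euclidean length of $\Gamma_y$ plus the length of $u|_{\Gamma_y}$. By \eqref{eq:pointwise} we have $(1+|du|)\,|\nabla w|\le Ca\mu$ on $\Gamma_y$. So \eqref{eq:coarea} gives
\begin{equation}\label{eq:length}
\ell\le-Ca\,A'(y).
\end{equation}
We claim that
\begin{equation}\label{eq:isoperimetric}
A(y)^{2/3}\le Ca^n\ell .
\end{equation}
If $\ell\ge a^{-n}$, this holds because $A\le C$. Suppose $\ell<a^{-n}$. Then no component of $\Gamma_y$ joins the two sides of $S$. Each component is a circle or an arc with both ends on one side $t=i$, and the integral of $\Theta$ over it equals that of $u^*\theta_i$ (with either $i$ for a circle). Lemma \ref{lem:iso}, summed over the components, gives $\int_{\Gamma_y}\Theta\le a^n\ell^2$ for large $a$.

Moreover $D_y$ has Euclidean area at most $\ell^2$. Indeed, $D_y$ is compact, so every horizontal line that meets it also meets $\Gamma_y$. Its projection to the $t$-axis therefore has measure at most $\ell<1$. Then $D_y$ contains no segment $\{s\}\times[0,1]$, so every such segment that meets it also meets $\Gamma_y$. Its projection to the $s$-axis therefore has measure at most $\ell$ as well. By H\"older's inequality and \eqref{eq:moments},
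\[
\int_{D_y}\rho^4\le\Big(\int_{D_y}\rho^{16}\Big)^{1/4}(\ell^2)^{3/4}\le C\ell^{3/2}.
\]
Thus \eqref{eq:stokes} gives $A(y)\le Ca^n\ell^{3/2}$, which proves \eqref{eq:isoperimetric}.

If $A(3a)>0$, then $A$ is positive on $[2a,3a]$. There \eqref{eq:length} and \eqref{eq:isoperimetric} give $(A^{1/3})'\le-a^{-n-1}/C$ almost everywhere. Integrating over this interval yields $A(2a)^{1/3}\ge a^{-n}/C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:confine}]
The energy and action bounds are part of Lemma \ref{lem:moments}. Take $p=3n+1$ in Lemma \ref{lem:decay}. For a large $a=a_j$, chosen independently of the strip and the datum, this is incompatible with the conclusion of Lemma \ref{lem:lower}. Hence $A(3a)=0$. Since $\mu\ge1$, the open set $\{w>3a\}$ is empty, and $u$ lies in the compact set $\{\psi\le3a\}$.
\end{proof}

\appendix
\section{Transversality within the admissible class}\label{app}

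This appendix is needed only if one wants the target datum to remain admissible after perturbation. The argument is the usual one for symplectizations; compare \cite{Bourgeois}.

\begin{lemma}
If the chords of the admissible Hamiltonian $K$ are non-degenerate, every admissible $J$ has arbitrarily small admissible perturbations for which $(K,J)$ is regular.
\end{lemma}
\begin{proof}
Choose $r_0>1$ such that $K=cr^2+c'$ and $J$ is of contact type on $\{r\ge r_0\}$, and vary $J$ subject to the latter condition. Strips with $u_s\equiv0$ are regular by non-degeneracy. Let $u$ be any other strip, and let $\zeta$ be a covector field along $u$ that annihilates the image of the linearized operator and all variations of $J$. By the Sard--Smale argument and unique continuation, it suffices to show that $\zeta$ vanishes on an open set. The points at which $u_s\ne0$ and $u(\cdot,t)$ takes its value only once, away from the asymptotes, are open and dense \cite[Section 4]{FHS}. At each of them $\zeta$ annihilates $\dot Ju_s$ for every allowed variation $\dot J$. This settles the case in which $u$ enters $\{r<r_0\}$.

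Otherwise, let $\pi$ be the symplectic projection to $\xi=\ker dr\cap\ker\lambda$. Applying $dr$ and $\lambda$ to Floer's equation gives
\[
\partial_s(r\circ u)-\lambda(u_t)+rK'(r)=0,\qquad\partial_t(r\circ u)+\lambda(u_s)=0 .
\]
Suppose $\pi u_s\ne0$ on an open set. There $\zeta$ annihilates $\xi$, so $\zeta=p\,dr+q\lambda$. Along a section $V$ of $u^*\xi$ the two equations linearize to $-\omega(V,u_t)$ and $\omega(V,u_s)$. Hence $q\,\pi u_s=p\,\pi u_t=pJ\pi u_s$, which forces $p=q=0$.

It remains to exclude $\pi u_s\equiv0$. In that case $u$ has the form $(\gamma(\tau(s,t)),r(s,t))$ for a Reeb trajectory $\gamma$ of $\Sigma$. A vector of $T\cL_i$ lying in the span of $Z$ and the Reeb field has no Reeb component. This is clear where $\lambda$ vanishes on $\cL_i$. For $L\times L'$ over the interior of $M_0$, the Reeb field is a multiple of that of $\partial N$, and we use that $\lambda_N$ vanishes on the end of $L'$; the case of $N_0$ is symmetric. So $\tau$ is constant on each side of $S$. The two asymptotes then cover the same Reeb chord, and lie on the same level because $K'$ is injective. They coincide, so $E(u)=0$, a contradiction.
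\end{proof}

\end{document}
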